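# Complete spin separation and undamped Zitterbewegung of a spin-orbit coupled condensate in a tilted optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that spin-orbit coupled atoms in a tilted square lattice combine Bloch oscillations with an oscillating spin Hall effect and a long-lived trembling motion. The two spin states, however, overlapped strongly. We solve this dynamics for wide wave packets and prove error bounds. For spin-orbit hopping $\lambda$ and force $F$, the cloud splits into two beams with transverse velocities $\pm\lambda\mathcal J_0(2\lambda/F)$. Away from the zeros of this Bessel function, the beams separate the two spin states completely, at definite phases of every Bloch cycle, if and only if $F\le4\lambda/\pi$. For an ideal gas the results hold for mixed states and unlimited times, and the Zitterbewegung is undamped at every tilt. To leading order in the inverse packet width, spin-independent interactions change only the phases of the beams. The two beams also exist in a continuum lattice potential, where their speed is set by the Dirac cones and is generically of order $\sqrt F$.

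## I. Introduction

Light-induced spin-orbit (SO) coupling has been realized for ultracold atoms in one and two dimensions [1]. It has made both the spin Hall effect [2] and Zitterbewegung [3] observable in clean systems. The Zitterbewegung of a free wave packet is transient, because the momentum components of the packet dephase [4].

Larson, Martikainen, Collin and Sjöqvist [5] proposed to study both effects in a tilted square lattice. Their Gross-Pitaevskii simulations showed a transverse spin separation that follows the Bloch oscillations with growing amplitude and depends little on the interaction strength. They also saw a trembling that survived throughout the simulations, and conjectured it to be Zitterbewegung. They gave no formula for the separation or the lifetime. The two spin components overlapped so much that a single image would not reveal the effect.

Later studies of SO coupled Bloch oscillations treated band crossings [6], spin currents [7] and spin precession [8] in one dimension. In two-dimensional lattices with two sublattices, a tilt is known to give Wannier-Stark bands and ballistic transverse spreading, with Bessel-function dispersions obtained by averaging [9]. Repeated passage through Dirac cones gives Stückelberg interference [10]. As for Zitterbewegung, Zhang, Gong and Oh extended its lifetime by an order of magnitude with an oscillating mirror [11]. Reck, Gorini and Richter found, numerically and in the rotating-wave approximation, that some of its modes persist when a Dirac mass is modulated [12]. A magnetic field can sustain it through Landau quantization [4].

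In this paper we derive the transverse dynamics of Ref. [5] in closed form and show that it has a regime of *complete* spin separation. We find the threshold of this regime and the optimal tilt. We also prove that a static tilt preserves the whole Zitterbewegung signal forever, up to an error proportional to the momentum spread. The Bessel factor is of the familiar kind [9,11,13]. To our knowledge, the complete separation, its independence of interactions and the bounds uniform in time are new.

Section II introduces the model and a symmetry that controls it at long times. Section III treats the ideal gas, the interacting condensate and the continuum potential in turn. Section IV concludes.

## II. Model system

### A. Tilted lattice with spin-orbit coupling

We set $\hbar$ and the lattice constant to one. The single-particle Hamiltonian of Ref. [5] has the form
$$
\hat H_c=\hat{\mathbf p}^2+V(x,y)+v_{so}(\hat p_x\sigma_x+\hat p_y\sigma_y)-Fx ,\tag{1}
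$$
where $V$ is periodic and the Pauli matrices act on two dark states. The standard tight-binding version of the untilted problem is
$$
H(\mathbf k)=-2J(\cos k_x+\cos k_y)+\lambda(\sigma_x\sin k_x+\sigma_y\sin k_y).\tag{2}
$$
With equal scattering amplitudes, as in Ref. [5], the condensate spinor on the sites $\mathbf r=(x,y)\in\mathbb Z^2$ obeys
$$
i\partial_t\Psi=[H(\hat{\mathbf k})-Fx]\Psi+g|\Psi|^2\Psi ,\qquad \sum_{\mathbf r}|\Psi|^2=1 .\tag{3}
$$
We take $\lambda,F>0$, and return to Eq. (1) in Sec. III C.

Let $n_1$ and $n_2$ be the densities of the two dark states. Besides the spin dipole $\langle\hat y\sigma_z\rangle$, we study the contrast
$$
\Pi(t)=\langle\operatorname{sgn}(\hat y)\,\sigma_z\rangle=\sum_{\mathbf r}\operatorname{sgn}(y)\,(n_1-n_2).\tag{4}
$$
Complete separation means $|\Pi|=1$: the two dark states then occupy opposite half-planes. The transverse velocity is $d\langle\hat y\rangle/dt=\langle\hat v_y\rangle$, with $\hat v_y=2J\sin k_y+\lambda\sigma_y\cos k_y$.

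We consider clouds centered at quasimomentum $(k_0,0)$, such as the Gaussian packets of Ref. [5]. Throughout,
$$
T=\frac{2\pi}F,\quad z=\frac{2\lambda}F,\quad k(t)=k_0+Ft,\quad \theta(t)=z\cos k(t),\quad c=\lambda\mathcal J_0(z),\tag{5}
$$
and $|\pm\rangle$ are the eigenstates of $\sigma_y$.

### B. Acceleration theorem and a half-period symmetry

For $g=0$, the component with initial quasimomentum $\mathbf k$ evolves under $H(\mathbf k+Ft\mathbf e_x)$. The $\sigma_x$ term is removed exactly by the rotation
$$
R(k)=\exp\!\big(\tfrac i2z\sigma_x\cos k\big),
$$
since $iF\partial_kR=\lambda\sigma_x\sin k\,R$. This is the spin precession of the one-dimensional problem [8]. With $\theta=z\cos k$,
$$
R^\dagger\sigma_yR=\tau(\theta)\equiv\sigma_y\cos\theta+\sigma_z\sin\theta,\qquad
R^\dagger\sigma_zR=\sigma_z\cos\theta-\sigma_y\sin\theta .\tag{6}
$$
Up to a scalar phase, the propagator is therefore $R(k_x+Ft)U(t)R^\dagger(k_x)$, where
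$$
i\dot U=\mu\,\tau(\theta_{\mathbf k})U,\quad U(0)=1,\qquad \mu=\lambda\sin k_y,\quad \theta_{\mathbf k}=z\cos(k_x+Ft).\tag{7}
$$
The average of $\tau(\theta_{\mathbf k})$ over a Bloch period is $\mathcal J_0(z)\sigma_y$.

Averaging alone gives no control at long times. That control comes from the generalized parity of the driven two-level system [13]. After half a period $\theta_{\mathbf k}$ changes sign, and $\tau(-\theta)=\sigma_y\tau(\theta)\sigma_y$. Hence, with $G=U(T/2)$,
$$
U(nT/2)=\sigma_y^n(\sigma_yG)^n,\qquad \|G-1\|\le|\mu|T/2 .
$$
The matrix $Z=(\sigma_yG+G^\dagger\sigma_y)/2$ commutes with the unitary $\sigma_yG$, and $\|Z-\sigma_y\|\le|\mu|T/2$. Conjugation by $U(nT/2)$ thus moves $\sigma_y$ by at most $|\mu|T$, whatever $n$ is. A remaining fraction of a half period adds at most $|\mu|T$. Since $\lambda T=\pi z$, we obtain
$$
\|U^\dagger(t)\sigma_yU(t)-\sigma_y\|\le2|\mu|T\le2\pi z|k_y|\qquad\text{for all }t\ge0 .\tag{8}
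$$
Near $k_y=0$, the rotated spin component $\sigma_y$ is almost conserved forever.

## III. Analytical results

### A. Ideal gas at all times

Let $\mathbf q=\mathbf k-(k_0,0)$, taken in $[-\pi,\pi)^2$. The initial state may be pure or mixed. We need only its spreads $\delta=\langle|\mathbf q|^2\rangle^{1/2}$ and $\ell=\langle\hat y^2\rangle^{1/2}<\infty$. Define
$$
b=2|J|+\lambda(1+4\pi z),\qquad d(t)=\ell+2\pi z+b\,\delta\,t .
$$

**Result 1.** *For $g=0$, any initial spin state and all $t>0$,*
$$
\big|\langle\hat y\sigma_z\rangle+ct\sin\theta(t)\big|\le d(t)+7z|c|\,\delta\,t ,\tag{9}
$$
$$
\big|\Pi(t)+\operatorname{sgn}(c)\sin\theta(t)\big|\le\frac{3d(t)}{|c|t}+7z\delta\qquad(c\ne0).\tag{10}
$$
*If the atoms start in the spin state $R(k_0)|+\rangle$, then for every $F$ and all $t>0$,*
$$
\Big|\frac{d\langle\hat y\rangle}{dt}-\lambda\cos\theta(t)\Big|\le b\,\delta .\tag{11}
$$

To prove this, we use the Heisenberg picture and conjugate all operators by $R(k_x)$. This rotation commutes with $\hat y$ and $\mathbf k$, so $\ell$ and $\delta$ are unchanged. By Eq. (6),
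$$
\hat v_y(t)=2J\sin k_y+\lambda\cos k_y\,U^\dagger\tau(\theta_{\mathbf k})U,\qquad
\sigma_z(t)=U^\dagger(\sigma_z\cos\theta_{\mathbf k}-\sigma_y\sin\theta_{\mathbf k})U .\tag{12}
$$
We repeatedly use $|\theta_{\mathbf k}-\theta|\le z|q_x|$ and $1-\cos k_y\le|q_y|$.

Within the period starting at $nT$, the matrix $U$ differs from $U(nT)$ by at most $|\mu|T$. The integral of $U^\dagger\tau U$ over that period therefore equals $T\mathcal J_0U^\dagger(nT)\sigma_yU(nT)$ to within $2|\mu|T^2$. By Eq. (8), it equals $T\mathcal J_0\sigma_y$ to within $4|\mu|T^2$. We sum over the periods and bound the last incomplete one trivially. This gives
$$
\hat y(t)=\hat y+ct\,\sigma_y+\mathcal E_{\mathbf k}(t),\qquad \|\mathcal E_{\mathbf k}(t)\|\le2\pi z+b|q_y|t .\tag{13}
$$
Next, Eq. (12) gives $\frac12\{U^\dagger\sigma_yU,\sigma_z(t)\}=-\sin\theta_{\mathbf k}$. Combining this with Eq. (8),
$$
\big\|\tfrac12\{\sigma_y,\sigma_z(t)\}+\sin\theta\big\|\le2\pi z|q_y|+z|q_x|\le7z|\mathbf q| .\tag{14}
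$$

Let $\psi$ be the initial state. For a mixed state, read the square root of the density matrix and use the Hilbert-Schmidt norm. Equation (13) gives $\|(\hat y(t)-ct\sigma_y)\psi\|\le d(t)$. Inserting this in $\langle\hat y\sigma_z\rangle=\operatorname{Re}\langle\sigma_z(t)\psi|\hat y(t)\psi\rangle$ and using Eq. (14) proves Eq. (9).

For the contrast, split $\psi=\psi_++\psi_-$ into $\sigma_y$ components. The projectors commute with $\hat y$ and $\mathbf q$, so Eq. (13) yields
$$
\sum_\pm\|(\hat y(t)\mp ct)\psi_\pm\|^2\le d(t)^2 .
$$
For real $u$ and $u_0\neq0$ one has $|\operatorname{sgn}u-\operatorname{sgn}u_0|\le2|u-u_0|/|u_0|$. Applying this to each component,
$$
\big\|[\operatorname{sgn}\hat y(t)-\operatorname{sgn}(c)\,\sigma_y]\psi\big\|\le\frac{2\sqrt2\,d(t)}{|c|t}.
$$
Together with Eq. (14), this proves Eq. (10).

For the last statement, the rotated Bloch vector at quasimomentum $\mathbf k$ starts within $z|q_x|$ of $\mathbf e_y$. By Eq. (8) it always stays within $z|q_x|+2\pi z|q_y|$ of $\mathbf e_y$. Equation (12) then bounds the left side of Eq. (11) by
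$$
2\lambda z\langle|q_x|\rangle+(2|J|+\lambda+2\pi\lambda z)\langle|q_y|\rangle\le b\delta .
$$
This completes the proof. We have not optimized the constants.

We now discuss the consequences for small $\delta$. Equation (9) gives the law
$$
\langle\hat y\sigma_z\rangle\simeq-\lambda\,\mathcal J_0(z)\,t\,\sin[z\cos k(t)] .\tag{15}
$$
The Bloch displacement is proportional to $\cos k(t)$. For $z\le\pi/2$ the dipole thus peaks at the turning points, reverses at the largest longitudinal speed, and grows linearly in amplitude. These are the qualitative features reported in Ref. [5]. For $z\gg1$ the same expression trembles rapidly.

Equation (10) gives more. Once $|c|t\gg\ell+z$, the cloud consists of two beams with velocities $\pm c$ and polarizations $\mp\sin\theta(t)$. This holds even for an unpolarized thermal cloud with a narrow momentum distribution. As $\delta\to0$, and provided $\mathcal J_0(z)\neq0$, the largest contrast in each late Bloch cycle tends to
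$$
|\Pi|_{\max}=\begin{cases}1,&F\le4\lambda/\pi,\\[2pt] \sin(2\lambda/F),&F>4\lambda/\pi .\end{cases}\tag{16}
$$
Complete separation thus has a sharp threshold.

The threshold is also the optimal tilt. The function $\mathcal J_0$ decreases from $\mathcal J_0(\pi/2)\approx0.472$ to its first zero, and $|\mathcal J_0|<0.403$ beyond that zero. Among all tilts that separate the spins completely, $F=4\lambda/\pi$ therefore gives the fastest beams. Each moves about $2.33$ sites per Bloch period, and $|\Pi|\to1$ at every turning point.

Equation (11) describes Zitterbewegung. At $k_y=0$ the two bands are eigenstates of $\sigma_x$, and $\hat v_y=\lambda\sigma_y$ is purely interband. The instantaneous frequency $|\dot\theta|=2\lambda|\sin k(t)|$ is the band splitting. For $z\ge\pi$ the velocity sweeps the full range from $-\lambda$ to $\lambda$ in every cycle. Without a tilt, this signal dephases in a time of order $1/(\lambda\delta)$ for generic $k_0$. With a tilt, the error in Eq. (11) does not grow, so the lifetime is infinite.

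### B. Interacting condensate

Consider a condensate of width $L\ge1$,
$$
\Psi(\mathbf r,0)=L^{-1}e^{ik_0x}R(k_0)\,a(\mathbf r/L),\qquad a=a_+|+\rangle+a_-|-\rangle ,
$$
where $a(X,Y)$ is a Schwartz function with $\int|a|^2=1$. Put $\epsilon=1/L$ and $\gamma=g/L^2$, so that $\gamma t$ measures the accumulated mean-field phase. Define $A=A_+|+\rangle+A_-|-\rangle$ by
$$
A_\pm=a_\pm(X,Y\mp\epsilon ct)\,e^{-i\varphi_\pm},\tag{17}
$$
$$
\varphi_\pm=\gamma t\,|a_\pm(X,Y\mp\epsilon ct)|^2+\gamma\int_0^t\big|a_\mp\big(X,Y\mp\epsilon c(t-2s)\big)\big|^2ds .
$$

**Result 2.** *Fix any $\Theta>0$, and let $S(t)=-2J\int_0^t[1+\cos k(s)]\,ds$. Whenever $|\gamma|t\le\Theta$, the solution of Eq. (3) satisfies*
$$
\Big\|\Psi(t)-L^{-1}e^{ik(t)x-iS(t)}R(k(t))\,A(\mathbf r/L,t)\Big\|_{\ell^2}\le C\Big(\frac1L+\frac t{L^2}\Big).\tag{18}
$$
*The constant depends only on $J,\lambda,F,a$ and $\Theta$.*

The proof uses the residual method for envelope equations [14]. The essential point is that $R(k(t))$ is the same on all sites and so leaves the interaction unchanged. Substituting $\Psi=L^{-1}e^{ikx-iS}R\,\Phi(\mathbf r/L,t)$ in Eq. (3) gives exactly
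$$
i\partial_t\Phi=K(t,\epsilon\mathbf D)\Phi+\gamma N(\Phi),\qquad N(\Phi)=|\Phi|^2\Phi .\tag{19}
$$
Here $\mathbf D=-i\nabla_{X,Y}$ and $K(t,\mathbf q)=R^\dagger[H(k\mathbf e_x+\mathbf q)-H(k\mathbf e_x)]R$.

The operator $K$ is a finite sum of translations by $0$ or $\pm\epsilon$ along the axes. We may therefore solve Eq. (19) on the whole plane and restrict the solution to the lattice afterwards. We work in the Sobolev space $H^2(\mathbb R^2)$, which is an algebra and on which $K$ generates a unitary evolution. The Sobolev inequality on each lattice cell gives
$$
\epsilon^2\sum_{\mathbf r}|f(\epsilon\mathbf r)|^2\le C\|f\|^2_{H^2}.\tag{20}
$$

For all $\mathbf q$ we have $\|K\|\le C|\mathbf q|$ and $\|K-\mathbf q\cdot\mathbf W\|\le C|\mathbf q|^2$, where
$$
W_x=2J\sin k+\lambda\sigma_x\cos k,\qquad W_y=\lambda\tau(\theta).
$$
The mean of $\mathbf W$ over a period is $c\sigma_y\mathbf e_y$. Hence $\mathbf B(t)=\int_0^t(\mathbf W-c\sigma_y\mathbf e_y)\,ds$ is bounded.

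The averaged equation is
$$
i\partial_tA=\epsilon c\,\sigma_yD_yA+\gamma N(A).\tag{21}
$$
It transports the densities $|A_\pm|^2$ rigidly. As in the massless Thirring model [15], the phases follow by integration along the characteristics, which gives Eq. (17). That formula shows that $\|A\|_{H^4}\le C$ when $|\gamma|t\le\Theta$.

Now put $\Phi_1=A-i\epsilon\,\mathbf B\cdot\mathbf DA$. Its residual in Eq. (19) is
$$
\begin{aligned}
\rho&=i\partial_t\Phi_1-K\Phi_1-\gamma N(\Phi_1)\\
&=(\epsilon\mathbf W\!\cdot\!\mathbf D-K)A+K(A-\Phi_1)+\gamma[N(A)-N(\Phi_1)]-i\epsilon\,\mathbf B\!\cdot\!\mathbf D\,(i\partial_tA).
\end{aligned}
$$
In $H^2$, the first two terms are $O(\epsilon^2)$ and the third is $O(\epsilon|\gamma|)$. The last is $O(\epsilon^2+\epsilon|\gamma|)$ by Eq. (21).

The difference $\zeta=\Phi-\Phi_1$ vanishes initially. As long as $\|\zeta\|_{H^2}\le1$, Duhamel's formula gives
$$
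\|\zeta(t)\|_{H^2}\le C(\epsilon^2+\epsilon|\gamma|)t+C|\gamma|\int_0^t\|\zeta(s)\|_{H^2}\,ds .
$$
By Gronwall's inequality, $\|\zeta(t)\|_{H^2}\le Ce^{C\Theta}(\epsilon^2t+\epsilon\Theta)$. If this bound is below one, continuity justifies the assumption on $\zeta$ up to time $t$. Equation (18) then follows from $\Phi_1-A=O(\epsilon)$ and Eq. (20). If the bound is not below one, Eq. (18) holds trivially, since both terms on its left have bounded norm. This completes the proof.

The interaction enters Eq. (17) only through the phases. Take a Gaussian $a=\pi^{-1/2}e^{-(X^2+Y^2)/2}\chi$ with any unit spinor $\chi$. We use Eq. (6), together with $A^\dagger\sigma_yA=|A_+|^2-|A_-|^2$ and $|A^\dagger\sigma_zA|\le2|A_+A_-|$. Replacing sums by integrals costs $O(1/L)$, and we find
$$
\big|\Pi(t)+\sin\theta\,\operatorname{erf}(ct/L)\big|\le|\cos\theta|\,e^{-(ct/L)^2}+C\Big(\frac1L+\frac t{L^2}\Big).\tag{22}
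$$
Each beam has moved $s$ widths at $t=sL/|c|$. At that time Eq. (22) applies to all $|g|\le\Theta|c|L/s$, and its last term is $O(1/L)$ for fixed $s$.

The threshold (16) and the optimal tilt therefore hold for attractive and repulsive condensates alike. The mean-field phase need not be small, and $g$ may grow in proportion to $L$. This offers an explanation of the insensitivity to $g$ seen in Ref. [5].

For $\chi=|+\rangle$, Eq. (18) also gives $d\langle\hat y\rangle/dt=\lambda\cos\theta+O(1/L+t/L^2)$. At fixed $g$, the Zitterbewegung thus survives for all $t\ll L^2$. The dephasing time without a tilt is of order $L$.

### C. Continuum lattice potential

We finally show that the two beams also appear in Eq. (1), for $g=0$ and weak tilt. Let $V$ be smooth and even in $y$. Let $h(k)$ be the untilted Bloch Hamiltonian at quasimomentum $(k,0)$, acting on periodic spinors, and let $\mathbf v=2(\hat{\mathbf p}+k\mathbf e_x)+v_{so}(\sigma_x,\sigma_y)$.

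We assume that the two lowest bands are separated from all others along this line, as found numerically in Ref. [5]. We write $Q(k)$ for the projector on the higher bands.

The mirror $M=\sigma_x\,(y\to-y)$ commutes with $h(k)$. Time reversal $\mathcal T$ maps $h(k)$ to $h(-k)$ and anticommutes with $M$. At $k=0$, and hence for all $k$ by continuity, the lowest pair contains one state $u_\pm(k)$ in each sector $M=\pm1$. Each is isolated within its sector and therefore smooth in $k$.

Choose $u_+(k+2\pi)=e^{-2\pi ix}u_+(k)$ with constant Berry connection, and set $u_-(k)=\mathcal Tu_+(-k)$. The energies then satisfy $E_-(k)=E_+(-k)$. The splitting $\Delta=E_+-E_-$ has zero mean, so the phase $\vartheta$ defined below is periodic:
$$
\vartheta(k)=\frac1F\int_0^k\Delta\,dk',\qquad
\tilde c\,e^{i\alpha}=\frac1{2\pi}\int_0^{2\pi}\langle u_+|v_y|u_-\rangle\,e^{i\vartheta}\,dk,\qquad \tilde c\ge0 .\tag{23}
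$$
The two beam states are
$$
\beta_\pm=\big[e^{i(\alpha-\vartheta)/2}u_+\pm e^{-i(\alpha-\vartheta)/2}u_-\big]/\sqrt2 .
$$
Let $f$ be a normalized Schwartz function whose Fourier transform is supported in the unit disk. Let $a_\pm$ now be constants with $|a_+|^2+|a_-|^2=1$, and put $k=Ft$. With a real phase $S(t)$ constructed below, define
$$
\Psi_{\rm b}=L^{-1}e^{ikx-iS}\sum_\pm a_\pm\,f\Big(\frac xL,\frac{y\mp\tilde ct}L\Big)\,\beta_\pm(k;\mathbf r).\tag{24}
$$

**Result 3.** *For $F\le1$ and $L\ge1/F$, the evolution of $\Psi_{\rm b}(0)$ under Eq. (1) satisfies*
$$
\|\Psi(t)-\Psi_{\rm b}(t)\|_{L^2}\le C\Big[F+\frac1{FL}+t\Big(F^3+\frac1{FL^2}\Big)\Big],\tag{25}
$$
*where $C$ depends only on $V$ and $v_{so}$.*

By the Bloch decomposition, it suffices to prove the bound for each offset $|\mathbf q|\le1/L$ in
$$
i\partial_t\psi=[h(Ft)+\mathbf q\cdot\mathbf v+q^2]\psi .\tag{26}
$$
All estimates below are uniform in $k$, because $k\to k+2\pi$ only multiplies the Bloch functions by $e^{-2\pi ix}$.

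We first solve the case $\mathbf q=0$ by the standard adiabatic expansion [16]. Write $\tilde u_+=u_++Fu^{(1)}+F^2u^{(2)}$ and $\tilde E_+=E_++FE^{(1)}+F^2E^{(2)}$. In the sector $M=+1$, with $u^{(0)}=u_+$ and $u^{(j)}\perp u_+$, we solve
$$
(h-E_+)u^{(j)}=i\partial_ku^{(j-1)}+\sum_{l=1}^jE^{(l)}u^{(j-l)},\qquad j=1,2 .
$$
The solvability conditions give
$$
E^{(1)}=-i\langle u_+|\partial_ku_+\rangle,\qquad E^{(2)}=-\langle\partial_ku_+|Q(h-E_+)^{-1}Q|\partial_ku_+\rangle .
$$
Both are real, and the first is constant. We then have $(h-iF\partial_k-\tilde E_+)\tilde u_+=O(F^3)$. Time reversal gives the same relation for $\tilde u_-(k)=\mathcal T\tilde u_+(-k)$, with $\tilde E_-(k)=\tilde E_+(-k)$.

Let $S_\pm=\int_0^t\tilde E_\pm\,ds$ and $S=(S_++S_-)/2$. The functions $\tilde E_\pm$ have equal means, which is the Kramers degeneracy of the two Wannier-Stark ladders. Consequently $S_+-S_-=\vartheta+O(F)$ uniformly in time. Introduce two maps from $\mathbb C^2$ to periodic spinors by their columns,
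$$
\Lambda=\big(e^{-iS_+}\tilde u_+,\;e^{-iS_-}\tilde u_-\big),\qquad
\Lambda_0=e^{-iS}\big(e^{-i\vartheta/2}u_+,\;e^{i\vartheta/2}u_-\big).
$$
Then $(i\partial_t-h)\Lambda=O(F^3)$. Both $\Lambda-\Lambda_0$ and $\mathbf v(\Lambda-\Lambda_0)$ are $O(F)$.

The matrix $\mathbf W=\Lambda_0^\dagger\mathbf v\Lambda_0$ is periodic in time. By mirror symmetry, $W_x=\operatorname{diag}(E_+',E_-')$, which has zero mean, and $W_y$ is off-diagonal. By Eq. (23), the mean $\overline W$ of $W_y$ has eigenvalues $\pm\tilde c$ and eigenvectors $(e^{i\alpha/2},\pm e^{-i\alpha/2})/\sqrt2$. It follows that $\mathbf B=\int_0^t(\mathbf W-\overline W\mathbf e_y)\,ds=O(1/F)$.

To handle the higher bands, let $\boldsymbol\Gamma$ have the columns $-(h-E_\pm)^{-1}Q\,\mathbf v(\Lambda_0)_\pm$. The phase of the column $\pm$ advances at the rate $E_\pm+O(F)$, so
$$
(i\partial_t-h)\boldsymbol\Gamma=Q\,\mathbf v\Lambda_0+O(F).
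$$
Now take
$$
\psi_1=(\Lambda+\mathbf q\cdot\boldsymbol\Gamma)\,\eta,\qquad \eta=(1-i\mathbf q\cdot\mathbf B)\,\xi,\qquad \xi=e^{-iq_y\overline Wt}\xi_0 .
$$
Differentiating gives $i\dot\eta=\mathbf q\cdot\mathbf W\eta+O(q^2/F)$. When $\psi_1$ is inserted in Eq. (26), the leading terms linear in $\mathbf q$ cancel, because $\mathbf v\Lambda_0=\Lambda_0\mathbf W+Q\mathbf v\Lambda_0$. The residual is
$$
O(F^3+|\mathbf q|F+q^2/F)=O(F^3+q^2/F).
$$
Moreover, $\psi_1-\Lambda_0\xi=O(F+|\mathbf q|/F)$ at all times. Choose $\xi_0$ with the coefficients $a_\pm$ in the eigenbasis of $\overline W$. Then $\Lambda_0\xi$ is the Bloch component of Eq. (24) at offset $\mathbf q$, apart from its Fourier weight. Unitarity and Duhamel's formula give Eq. (25), which completes the proof.

The splitting $\Delta$ vanishes at the Dirac points $k=0$ and $k=\pi$. If all its zeros $k_j$ are simple, the stationary-phase formula applied to Eq. (23) gives
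$$
\tilde c=\sqrt{\frac F{2\pi}}\;\Bigg|\sum_j\frac{\langle u_+|v_y|u_-\rangle_{k_j}}{\sqrt{|\Delta'(k_j)|}}\;e^{i\vartheta(k_j)+i\frac\pi4\operatorname{sgn}\Delta'(k_j)}\Bigg|+O(F^{3/2}).\tag{27}
$$
For the model (2), Eq. (23) gives $\tilde c=|c|$, and Eq. (27) reproduces the large-argument form of $\mathcal J_0$.

Suppose that the sum in Eq. (27) stays away from zero, and take $L=F^{-2}$. At $t=sL/\tilde c$ each beam has moved $s$ widths, while the error (25) is only $O(F+s\sqrt F)$. Letting $F\to0$ and then $s\to\infty$ makes the two beams disjoint.

Since $\sigma_z$ anticommutes with $M$, the cell-averaged polarizations of the beams are
$$
\langle\beta_\pm|\sigma_z|\beta_\pm\rangle=\pm\operatorname{Re}\big[e^{i(\vartheta-\alpha)}m(k)\big],\qquad m=\langle u_+|\sigma_z|u_-\rangle .\tag{28}
$$
The contrast therefore oscillates at the band splitting with amplitude $|m(k)|$, where $1-|m|^2=\|Q\sigma_zu_-\|^2$. At $v_{so}=0$ the projector $Q$ commutes with $\sigma_z$. If the lowest spinless band is isolated, $Q$ is smooth in $v_{so}$, and hence $|m|=1-O(v_{so}^2)$.

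## IV. Conclusion

We have derived the spin Hall motion and the Zitterbewegung of SO coupled atoms in a tilted lattice, with controlled errors. The oscillating spin dipole found in Ref. [5] is described by two counterpropagating beams whose spins precess with the Bloch motion. In the tight-binding model these beams separate the dark states completely for $F\le4\lambda/\pi$, except at the zeros of $\mathcal J_0(2\lambda/F)$. A single spin-resolved image can then display the effect. Spin-independent interactions leave the separation unchanged to leading order, and in the ideal gas the Zitterbewegung has infinite lifetime.

The results concern wide packets centered on $k_y=0$. Interactions were treated in the tight-binding mean-field model with equal scattering amplitudes. The infinite-time bounds also belong to the tight-binding model, which omits Zener tunneling to higher bands. In the continuum our bound covers times up to $t\ll F^{-3}$ for $L=F^{-2}$, which is enough for the beams to separate. Its extension to interacting gases remains open.
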